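# Cut is derivable in the subatomic proof system for decision trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrett and Guglielmi proved that cut is admissible in their proof system $\mathsf{DT}^{\mathsf{sa}}$, using a global transformation of exponential cost. We show that each cut can be replaced, where it stands, by three inferences that are not cuts, together with unit equations. This proves their theorem in a few lines, extends it to arbitrary derivations, and makes the cost linear. A second short argument, independent of the side condition in their definition of cut, shows that the medial rules and unit equations alone prove every tautology. We also give a direct proof, with a better exponent, of their bound for the Statman tautologies.

## 1. Previous results and what is new

The main theorem of Barrett and Guglielmi [1, Theorem 5.9] is that **cut is admissible in $\mathsf{DT}^{\mathsf{sa}}$**: every provable formula has a cut-free proof.

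Their proof defines the two projections of a derivation on an atom, recombines them, and repeats this for each atom on which there is a cut. The recombination rests on six auxiliary constructions [1, Proposition 4.1 and Lemmas 4.3, 4.4, 5.3, 5.4, 5.8]. The cost is exponential in the number of cut atoms. They give two other arguments. One reduces the theorem to cut-free completeness of the system $\mathsf{SKS}$ of Brünnler and Tiu [4]. The other is semantic and uses the same six constructions.

V. Barrett, Guglielmi and Ralph [2] extended cut elimination to a strictly linear system, again by projections and at exponential cost. With Straßburger [3], they obtained a cut-free polynomial simulation of substitution Frege systems by adding guarded substitutions to the language. I know of no proof of the original theorem simpler than those in [1].

We prove the following results. The definitions are recalled in Section 2.

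**Theorem 1.** *Every derivation of size $s$ in $\mathsf{DT}^{\mathsf{sa}}$ can be turned, by a local replacement of each cut, into a cut-free derivation of size at most $25s$ with the same premiss and conclusion. In particular, cut is admissible.*

The proof needs no projections, no completeness theorem and none of the six constructions. For cut as defined in [1], it also answers the closing question of that paper, which asks whether cut elimination can be made quasipolynomial or better.

In [1], a cut is an instance of the rule $\land\hat{\mathbf a}$ that satisfies a side condition, and Theorem 1 makes essential use of that condition. In [3], every instance of the rule counts as a cut. The next theorem gives admissibility in $\mathsf{DT}^{\mathsf{sa}}$ under this broader definition too. The constructions in [1] do not give this, since they introduce instances of $\land\hat{\mathbf a}$.

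**Theorem 2.** *Every tautology, and hence every formula provable in $\mathsf{DT}^{\mathsf{sa}}$, has a proof that uses only medial rules and equations. Such a proof never uses $\land\hat{\mathbf a}$.*

The other principal result of [1] is that the Statman tautologies of size $m$ have cut-free proofs of size $O(m^{2.5})$. Polynomial cut-free proofs in deep inference were given earlier by Bruscoli and Guglielmi [5].

**Theorem 3.** *The Statman tautologies of size $m$ have proofs of size $O(m^{1.5})$ in $\mathsf{DT}^{\mathsf{sa}}$ that never use $\land\hat{\mathbf a}$.*

Section 3 is the whole proof of the main theorem. Sections 4 and 5 prove the two complements and do not depend on it.

## 2. The system

**Formulae** are built from the units $0,1$ by binary connectives. The connectives are $\lor$, $\land$ and the *atoms* $\mathbf a,\mathbf b,\dots$, and they may be nested freely. Under an assignment of truth values to atoms, $A\,\mathbf a\,B$ has the value of $A$ if $\mathbf a$ is false and the value of $B$ if $\mathbf a$ is true. We write $\equiv$ for syntactic identity.

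**Equality** $=$ is the congruence generated by

$$A\lor0=A,\quad A\land1=A,\quad 0\land0=0,\quad 1\lor1=1,\quad 0\,\mathbf a\,0=0,\quad 1\,\mathbf a\,1=1,$$

and the mirror laws $0\lor A=A$ and $1\land A=A$. The mirror laws are used tacitly in [1], for example in its Proposition 4.1. Our proof of Theorem 1 is valid with or without them. Note that $0\mathbin\beta0=0$ and $1\mathbin\beta1=1$ for every connective $\beta$.

**Rules.** Put $\hat\lor=\hat\land=\land$, $\check\lor=\check\land=\lor$ and $\hat{\mathbf a}=\check{\mathbf a}=\mathbf a$. The system $\mathsf{DT}^{\mathsf{sa}}$ has an equality step from $A$ to $B$ whenever $A=B$. For all connectives $\alpha,\beta$, it also has the rules

$$
\begin{aligned}
\alpha\hat\beta:&\quad (A\mathbin\beta B)\mathbin\alpha(C\mathbin{\hat\beta}D)\ \to\ (A\mathbin\alpha C)\mathbin\beta(B\mathbin\alpha D),\\
\beta\check\alpha:&\quad (A\mathbin\beta B)\mathbin\alpha(C\mathbin\beta D)\ \to\ (A\mathbin\alpha C)\mathbin\beta(B\mathbin{\check\alpha}D).
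\end{aligned}
$$

**Derivations.** A formula is a derivation from itself to itself. Two derivations can be composed horizontally by any connective. They can be composed vertically by a rule or equality step leading from the conclusion of the first to the premiss of the second. The *size* of a formula or derivation is its number of unit occurrences, so size is additive under both compositions. A *proof* is a derivation with premiss $1$.

We write $A\Rightarrow B$ for a derivation from $A$ to $B$. By the two compositions, derivations can be chained and can be applied inside any context.

**Cuts.** A *cut* is an instance of

$$\land\hat{\mathbf a}:\quad (A\,\mathbf a\,B)\land(C\,\mathbf a\,D)\ \to\ (A\land C)\,\mathbf a\,(B\land D)$$

in which either $A=D=0$ and $B=C=1$, or $A=D=1$ and $B=C=0$. A derivation is *cut-free* if it contains no cut on any atom.

## 3. Proof of Theorem 1

We use a formula that is interderivable with $1$ but is not equal to a unit. Fix an atom $\mathbf a$ and put

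$$T\equiv(1\,\mathbf a\,1)\lor(0\,\mathbf a\,1).$$

There are cut-free derivations

$$
1=(1\lor0)\,\mathbf a\,(1\lor1)\ \xrightarrow{\ \lor\check{\mathbf a}\ }\ T
\qquad\text{and}\qquad
T\ \xrightarrow{\ \lor\hat{\mathbf a}\ }\ (1\lor0)\,\mathbf a\,(1\lor1)=1. \tag{1}
$$

**$T$ equals neither $0$ nor $1$.** The inequality $1\lor(0\,\mathbf a\,1)\ne1$ is remarked in [1] after Definition 2.4. For a proof, evaluate formulae in $\{0,1,*\}$. Let $\lor$ and $\land$ be Boolean on $\{0,1\}$ and return $*$ if either argument is $*$; these are the weak Kleene tables. Let $x\,\mathbf b\,y$, for every atom $\mathbf b$, be $x$ if $x$ and $y$ coincide and $*$ otherwise. Every generating equation preserves the value, and $T$ has value $*$.

**Replacing a cut.** Replace a cut with $A=D=0$ and $B=C=1$ by

$$
\begin{aligned}
(A\,\mathbf a\,B)\land(C\,\mathbf a\,D)
&=(0\,\mathbf a\,1)\land(1\,\mathbf a\,0)\\
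&\Rightarrow(0\,\mathbf a\,T)\land(1\,\mathbf a\,0)&&\text{by (1)}\\
&\to(0\land1)\,\mathbf a\,(T\land0)&&\text{by }\land\hat{\mathbf a}\\
&\Rightarrow(0\land1)\,\mathbf a\,(1\land0)&&\text{by (1)}\\
&=(A\land C)\,\mathbf a\,(B\land D).
\end{aligned}
$$

The middle inference is not a cut, because $T$ is not equal to a unit. For the other kind of cut, use

$$(1\,\mathbf a\,0)\land(0\,\mathbf a\,1)\Rightarrow(T\,\mathbf a\,0)\land(0\,\mathbf a\,1)\to(T\land0)\,\mathbf a\,(0\land1)\Rightarrow(1\land0)\,\mathbf a\,(0\land1)$$

between the two equality steps. Replacing every cut in this way gives a cut-free derivation with the same premiss and conclusion.

**Size.** Each derivation in (1) has size $9$. The inserted derivation consists of the middle inference with these two derivations in place of its two occurrences of $T$. It therefore has size $2(3+9)=24$. A derivation of size $s$ is a binary tree with $s$ leaves, whose inferences are among the internal nodes, so it has fewer than $s$ cuts. The new size is at most $s+24s$. ∎

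*Remark.* The replacement passes through nested atoms, as does the procedure in [1]. Its output therefore does not translate step by step into cut-free $\mathsf{SKS}$, and Theorem 1 gives no bound on cut elimination in that system.

## 4. Proof of Theorem 2

By a *medial* we mean a rule $\beta\check\alpha$ in which $\alpha$ is $\lor$ or an atom:

$$(A\mathbin\beta B)\mathbin\alpha(C\mathbin\beta D)\ \to\ (A\mathbin\alpha C)\mathbin\beta(B\mathbin\alpha D).$$

Its premiss is not a conjunction, so it is never an instance of $\land\hat{\mathbf a}$. In this section, $\Rightarrow$ uses only medials and equations.

The outline is the classical truth-table argument of Kalmár, used in deep inference by Das [6] and related to Ralph's experiments method [7]. The difficulty here is that an atom may be nested inside itself. We handle it by querying each atom many times and taking the majority answer.

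Define the *literals* $a\equiv0\,\mathbf a\,1$ and $\bar a\equiv1\,\mathbf a\,0$. We need three standard derivations (cf. [1, 4]):

$$\text{(I)}\ \ 1\Rightarrow\bar a\lor a,\qquad\text{(W)}\ \ 0\Rightarrow A,\qquad\text{(C)}\ \ A\lor A\Rightarrow A.$$

- For (I), use $1=(1\lor0)\,\mathbf a\,(0\lor1)\to\bar a\lor a$.
- For (W), induct on $A$, using $0=0\mathbin\beta0$ and $0=(0\land1)\lor(1\land0)\to(0\lor1)\land(1\lor0)=1$.
- For (C), induct on $A$, using equations for units and $(B\mathbin\beta C)\lor(B\mathbin\beta C)\to(B\lor B)\mathbin\beta(C\lor C)$.

For a word $w$ of literals and a formula $X$, define $w[X]$ by

$$\varepsilon[X]\equiv X,\qquad(\bar aw)[X]\equiv w[X]\,\mathbf a\,0,\qquad(aw)[X]\equiv0\,\mathbf a\,w[X].$$

Words may contain repeated or opposite literals. We have $(uv)[X]\equiv u[v[X]]$. Moreover, for every connective $\beta$,

$$w[0]=0,\qquad w[1]\Rightarrow1,\qquad w[X\mathbin\beta Y]\Rightarrow w[X]\mathbin\beta w[Y]. \tag{2}$$

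Indeed, for the one-letter word $\bar a$, these are $0\,\mathbf a\,0=0$, then $1\,\mathbf a\,0\Rightarrow1\,\mathbf a\,1=1$ by (W), and

$$(X\mathbin\beta Y)\,\mathbf a\,0=(X\mathbin\beta Y)\,\mathbf a\,(0\mathbin\beta0)\to(X\,\mathbf a\,0)\mathbin\beta(Y\,\mathbf a\,0).$$

The word $a$ is symmetric. For longer words, apply these steps one letter at a time, from the inside out.

Let $|A|_{\mathbf a}$ be the number of occurrences of $\mathbf a$ in $A$.

**Lemma.** *Let $A$ be true under an assignment $\sigma$. Suppose that, for each atom $\mathbf a$, the word $w$ contains at least $|A|_{\mathbf a}$ copies of whichever of $a,\bar a$ is true under $\sigma$. Then $w[1]\Rightarrow A$.*

*Proof.* Induct on $A$, for all $w$ at once.

- If $A$ is a unit, it is $1$, and (2) applies.
- If $A\equiv B\land C$, then $w[1]=w[1\land1]\Rightarrow w[1]\land w[1]\Rightarrow B\land C$, by (2) and induction.
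- If $A\equiv B\lor C$, suppose by symmetry that $B$ is true. Then $w[1]=w[1]\lor0\Rightarrow B\lor C$, by induction and (W).
- If $A\equiv B\,\mathbf a\,C$, suppose by symmetry that $\mathbf a$ is false, so that $B$ is true. Write $w=u\bar av$. Since $|B|_{\mathbf a}<|A|_{\mathbf a}$, the word $uv$ satisfies the hypothesis for $B$. By (2), induction and (W),
$$w[1]\equiv u\bigl[v[1]\,\mathbf a\,0\bigr]\Rightarrow(uv)[1]\,\mathbf a\,u[0]=(uv)[1]\,\mathbf a\,0\Rightarrow B\,\mathbf a\,C.$$

This proves the lemma. ∎

**Every tautology has a medial proof.** Let $A$ be a tautology. Fix a list of atoms, of length $N$ say, in which each $\mathbf a$ appears $2|A|_{\mathbf a}$ times. A *branch* is a word of length at most $N$ whose $i$-th letter is a literal on the $i$-th atom of the list. We prove $w[1]\Rightarrow A$ for every branch $w$, by downward induction on its length.

If $w$ has length $N$, then for each $\mathbf a$, one of $a,\bar a$ occurs in $w$ at least $|A|_{\mathbf a}$ times. Choose $\sigma$ to make one such literal true for each atom. Since $A$ is a tautology, the lemma applies.

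If $w$ is shorter, let $\mathbf a$ be the next atom of the list. By (I), (2), induction and (C),

$$w[1]\Rightarrow w[\bar a\lor a]\Rightarrow(w\bar a)[1]\lor(wa)[1]\Rightarrow A\lor A\Rightarrow A.$$

The empty branch gives $1\Rightarrow A$.

**Every provable formula is a tautology.** Fix an assignment. The equations preserve truth values. Consider a rule $\alpha\hat\beta$.

- If $\beta$ is an atom, both sides have the same value.
- If $\alpha$ is an atom, the rule evaluates to $A\mathbin\beta B\to A\mathbin\beta B$ or to $C\mathbin{\hat\beta}D\to C\mathbin\beta D$, both of which are valid.
- Otherwise the premiss is $(A\mathbin\beta B)\mathbin\alpha(C\land D)$. If $\alpha$ is $\lor$, each disjunct implies the conclusion. If $\alpha$ is $\land$, a true premiss makes $C$ and $D$ true, and the conclusion then has the value of the true formula $A\mathbin\beta B$.

The rules $\beta\check\alpha$ are the contrapositives of these rules, since atoms are self-dual. This proves Theorem 2. ∎

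The proofs constructed in this section have exponential size. We make no polynomial claim for eliminating all instances of $\land\hat{\mathbf a}$.

## 5. Proof of Theorem 3

Put $c_k\equiv a_k\lor b_k$ and $d_k\equiv\bar a_k\land\bar b_k$. Fix $n\ge1$ and put $P_{n-1}\equiv c_n$. For $1\le k<n$, put

$$P_{k-1}\equiv P_k\land c_k,\qquad E_k\equiv(P_k\land\bar a_k)\land(P_k\land\bar b_k).$$

The $n$-th Statman tautology, defined in [1] up to associativity, is

$$S_n\equiv d_n\lor E_{n-1}\lor\dots\lor E_1\lor c_1.$$

Its size is $m=\Theta(n^2)$. We use three standard derivations, none of which involves $\land\hat{\mathbf a}$.

1. *Case distinction.* By (I) and $\lor\check\land$, there is a derivation of constant size
$$1=1\land1\Rightarrow(\bar a_k\lor a_k)\land(\bar b_k\lor b_k)\to d_k\lor c_k.$$
2. *Copying.* There is a derivation $X\Rightarrow X\land X$ of size quadratic in that of $X$. For units it is an equation. Otherwise, use induction and $\beta\hat\land$:
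$$Y\mathbin\beta Z\Rightarrow(Y\land Y)\mathbin\beta(Z\land Z)\to(Y\mathbin\beta Z)\land(Y\mathbin\beta Z).$$
3. *Commutativity and associativity.* For $\gamma\in\{\land,\lor\}$, the system contains $(A\mathbin\gamma B)\mathbin\gamma(C\mathbin\gamma D)\to(A\mathbin\gamma C)\mathbin\gamma(B\mathbin\gamma D)$. Taking $A$ and $D$ to be the neutral unit gives commutativity. Taking $B$ or $C$ to be that unit gives the two directions of associativity. Each use has linear size.

For $1\le k<n$, write $P$ for $P_k$, which has size $O(n)$. The following derivation has size $O(n^2)$:

$$
\begin{aligned}
P=1\land P&\Rightarrow(d_k\lor c_k)\land((P\land P)\land P)&&\text{by 1 and 2}\\
&\to(d_k\land(P\land P))\lor(c_k\land P)&&\text{by }\land\hat\lor\\
&\Rightarrow((P\land P)\land d_k)\lor(P\land c_k)&&\text{by 3}\\
&\to E_k\lor P_{k-1}&&\text{by }\land\hat\land.
\end{aligned}
$$

Start from $1\Rightarrow d_n\lor P_{n-1}$, and apply this derivation to the last disjunct for $k=n-1,\dots,1$. Each context has size $O(n^2)$, so we reach

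$$d_n\lor E_{n-1}\lor\dots\lor E_1\lor P_0$$

in total size $O(n^3)$. If $n=1$, then $P_0\equiv c_1$. Otherwise, turn every $0$ of $P_1$ into $1$ by (W), which gives $P_0\equiv P_1\land c_1\Rightarrow1\land c_1=c_1$ in size $O(n)$. This proves $S_n$.

Any other bracketing is reached by $O(n)$ associativity steps inside each $E_k$, each of size $O(n)$, and $O(n)$ steps on the outer disjunction, each of size $O(n^2)$. The total size remains $O(n^3)=O(m^{1.5})$. ∎
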